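\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem*{Cor*}{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Complex Heine--Stieltjes Problem. Distribution of Van Vleck polynomials from WKB analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
The generalized Lam\'e equation with $p+1$ finite singular points has a polynomial solution of large degree $n$ for $\binom{n+p-1}{n}$ values of its accessory parameters, the Van Vleck polynomials. We find their limiting distribution for any number of complex singular points and any complex exponents. Asymptotically almost all of them are labelled by the solutions of a Bohr--Sommerfeld system, and the limit is Lebesgue measure in the masses of the arcs of a critical measure.
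\end{abstract}

\section{Statement of Main Result}

In \cite{M}, Masoero located the poles of the tritronqu\'ee solution of the first Painlev\'e equation by comparing two exact quantization conditions with their WKB approximations. The comparison is made with the multidimensional Rouch\'e theorem, and it succeeds because a classical relation between periods makes the approximate system nondegenerate. We apply this idea to the Heine--Stieltjes problem.

Fix $p\geq2$, distinct points $a_0,\dots,a_p\in\C$ and arbitrary numbers $\rho_0,\dots,\rho_p\in\C$. Put $r=p-1$ and
\[
A(z)=\prod_{k=0}^p(z-a_k),\quad \frac{B(z)}{A(z)}=\sum_{k=0}^p\frac{\rho_k}{z-a_k},\quad
s=\frac12\Big(\sum_{k=0}^p\rho_k-1\Big),\quad \lambda_n=n(n+2s).
\]
Let $\cP$ be the space of polynomials of degree at most $r$, and $\cM\cong\C^r$ the set of monic polynomials of degree $r$. We call $V\in\cM$ a \emph{Van Vleck polynomial of level $n$} if
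\begin{equation}\label{eq:lame}
Ay''+By'=\lambda_nVy
\end{equation}
has a polynomial solution of degree $n$, called a \emph{Stieltjes polynomial}. For large $n$ there are $d_n=\binom{n+r}{r}$ Van Vleck polynomials, counted with multiplicity (\cite{He,Sh}; see Lemma \ref{lem:heine}). Let $\nu_n$ be the probability measure on $\cM$ that gives mass $1/d_n$ to each of them. The problem is to find the limit of $\nu_n$.

For real $a_k$ and positive $\rho_k$, Stieltjes \cite{St} labelled the solutions by the numbers of zeros between consecutive singular points, and Mart\'inez-Finkelshtein and Saff \cite{MS} found their asymptotics. For complex $a_k$ and $p=2$, the problem was studied by Shapiro and Tater \cite{ST}, and the limit set was identified by Shapiro, Takemura and Tater \cite{STT}. For general $p$, Mart\'inez-Finkelshtein and Rakhmanov \cite{MR1} proved that all limits of zero distributions are critical measures, and they described these measures. In \cite{MR2} they derived quantization conditions of the type (\ref{sys:bs}) below by WKB analysis. Related conditions for polynomial potentials appear in \cite{BCG,MRo}.

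To pass from such conditions to a distribution, one must show that each of their solutions is attained exactly once. One must also show that the degenerate critical measures, where the conditions do not apply, attract a vanishing fraction of the $d_n$ polynomials. To our knowledge the distribution problem has remained open for complex $a_k$ and $p\geq3$.

\begin{Def}
A polynomial $V\in\cM$ is \emph{critical} if there is a compactly supported probability measure $\mu_V$ on $\C$ such that
\begin{equation}\label{eq:critical}
\Big(\int\frac{d\mu_V(w)}{z-w}\Big)^2=\frac{V(z)}{A(z)}\quad\text{for almost every } z .
\end{equation}
It is \emph{regular} if moreover $AV$ has simple zeros and the support of $\mu_V$ consists of $p$ disjoint arcs. We denote the sets of critical and of regular polynomials by $\cV$ and $\cR$.
\end{Def}

The measure $\mu_V$ is unique, and in the regular case the arcs join the $2p$ zeros of $AV$ in pairs (Lemma \ref{lem:structure}). Let $V^0\in\cR$ have arcs $\Gamma_1,\dots,\Gamma_p$. Surround them by positively oriented Jordan curves $\gamma_1,\dots,\gamma_p$ that bound disjoint closed discs. For $V\in\cP$ near $V^0$ put
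\[
m_j(V)=\frac1{2\pi i}\oint_{\gamma_j}\sqrt{V/A}\,dz ,
\]
with the branch for which $m_j(V^0)=\mu_{V^0}(\Gamma_j)$. To an endpoint $e$ of an arc assign $\rho_e=\rho_k$ if $e=a_k$, and $\rho_e=1$ if $e$ is a zero of $V^0$. If $e,e'$ are the endpoints of $\Gamma_j$, put $s_j=(\rho_e+\rho_{e'}-1)/2$. Then $\sum s_j=s$, and $\sum m_j=1$ on $\cM$.

We say that $V\in\cM$ solves the \emph{Bohr--Sommerfeld (B-S) system} of level $n$ if
\begin{equation}\label{sys:bs}
(n+s)\,m_j(V)=n_j+s_j,\qquad j=1,\dots,p,
\end{equation}
for some integers $n_j$, called quantum numbers. Their sum is $n$.

By Lemma \ref{lem:periods}, $m_1,\dots,m_r$ are holomorphic coordinates on $\cM$ near $V^0$, and $\cR$ is the locus where they are real.

\begin{Def}
We denote by $\nu$ the measure on $\cR$ given locally by $r!\,dm_1\cdots dm_r$. It does not depend on the numbering of the arcs.
\end{Def}

\begin{Thm}[Main Theorem]\label{thm:main}
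For any distinct $a_k\in\C$ and any $\rho_k\in\C$, the measure $\nu$ has total mass one, and $\nu_n\to\nu$ weakly as $n\to\infty$. In particular the limit does not depend on the $\rho_k$.
\end{Thm}

The local part of the proof gives a complex version of Stieltjes' labelling.

\begin{Thm}\label{thm:local}
Every $V^0\in\cR$ has a neighbourhood $\cN\subset\cM$ and a constant $C$ such that the following holds at every large level $n$.
\begin{enumerate}
\item Each Van Vleck polynomial in $\cN$ lies within $Cn^{-2}$ of a solution of the B-S system.
\item Within $Cn^{-2}$ of each solution $V^*\in\cN$ of the B-S system there is exactly one Van Vleck polynomial. It has multiplicity one, and its Stieltjes polynomial has exactly $n_j$ zeros inside $\gamma_j$.
\end{enumerate}
\end{Thm}

\begin{Cor*}
\emph{(a)} For every $\e>0$ there is $C$ such that, for large $n$, at least $(1-\e)d_n$ Van Vleck polynomials have multiplicity one and lie within $Cn^{-2}$ of a solution of a B-S system.

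\emph{(b)} If $V\in\cV$ and $AV$ has simple zeros, then $\mu_V$ is the weak limit of the normalized zero counting measures of a sequence of Stieltjes polynomials.
\end{Cor*}

We do not decide whether (b) extends to the case where $AV$ has a multiple zero. Such $V$ carry no mass in Theorem \ref{thm:main}.

Section 2 prepares the tools, and Section 3 proves these statements.

\section{Proof}

Throughout, $n$ is large, $q=V/A$, and $\xi=\int\sqrt q\,dz$ is a local coordinate away from the zeros of $AV$. A \emph{trajectory} is a curve on which $\re\xi$ is constant.

\subsection{Multidimensional Rouch\'e Theorem}

\begin{Thm}[\cite{AY}]\label{thm:rouche}
Let $D\subset\C^k$ be a bounded domain and let $f,h$ be holomorphic maps from a neighbourhood of $\overline D$ to $\C^k$. If $|h-f|<|f|$ on $\partial D$ for some norm, then $f$ and $h$ have equally many zeros in $D$, counted with multiplicity.
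\end{Thm}

Recall that a zero has multiplicity one exactly when the differential is invertible there.

\subsection{Critical Measures}

The structure of critical measures is known from \cite{MR1}. We prove the facts we need in a form suited to our argument.

\begin{Lem}\label{lem:structure}
Let $V\in\cM$, and let $u$ be subharmonic on $\C$ with $(2\partial u)^2=q$ almost everywhere.
\begin{enumerate}
\item $V$ is critical, $\mu_V$ is unique, and $u$ differs by a constant from the potential $u_V(z)=\int\log|z-w|\,d\mu_V(w)$. The potential depends continuously on $V\in\cV$, locally uniformly in $z$.
\item If $AV$ has simple zeros, the support of $\mu_V$ is a forest whose edges are trajectories and whose vertices are the $2p$ zeros of $AV$. Each $a_k$ is a leaf, and each zero of $V$ has degree one or three.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $|\nabla u|=|q|^{1/2}\in L^3_{\rm loc}$, the function $u$ is continuous. On a rectangle in the $\xi$-plane it depends only on $\re\xi$ and has slope $\pm1$ almost everywhere. It is convex because it is subharmonic. Hence
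\begin{equation}\label{eq:local}
u=c\pm\re\xi\qquad\text{or}\qquad u=c+|\re\xi-c'| .
\end{equation}
Near infinity $\xi=\log z+O(1/z)$, and the maximum principle leaves only $u=c+\re\xi$ for large $|z|$. So $\Delta u/2\pi$ is a compactly supported probability measure, $u$ is its potential up to a constant, and (\ref{eq:critical}) holds. Conversely, the potential of any measure satisfying (\ref{eq:critical}) satisfies the hypothesis of the lemma.

By (\ref{eq:local}), away from the zeros of $AV$ the support is a locally finite union of trajectories. The function $u$ is constant along each of them and increases on both sides. By the maximum principle, no Jordan curve made of trajectories lies in the support.

Let $\tilde u$ be a second solution for the same $V$. Every level set of $u$ that avoids the zeros of $AV$ is a finite union of closed trajectories. Near such a curve $u$ and $\tilde u$ are harmonic, and $\nabla\tilde u=\pm\nabla u$ is normal to it. Both gradients point outwards, because their fluxes are nonnegative. The finitely many remaining level sets have zero area, so $\nabla\tilde u=\nabla u$ almost everywhere. This proves uniqueness.

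If $V_l\to V$ in $\cV$, the functions $u_{V_l}-u_{V_l}(0)$ are equicontinuous on compact sets. Along a convergent subsequence their gradients converge in $L^1_{\rm loc}$ \cite[Theorem 4.1.8]{Ho}, so the limit solves the equation for $V$. Uniqueness and the normalization $u_V=\log|z|+o(1)$ at infinity give continuity.

Now let $v$ be a simple zero of $V$, and take $\xi(v)=0$. The three trajectories issuing from $v$ bound three sectors. In each of them $u=u(v)\pm|\re\xi|$ close to $v$. By (\ref{eq:local}), two adjacent sectors cannot both have the minus sign. So the signs are $(+,+,+)$ or $(+,+,-)$, and $v$ has degree three or one. At $a_k$ there is one trajectory and one sector, and the sign must be plus. This proves the second statement.
\end{proof}

We shall use the picture at the leaves obtained in this proof. At $a_k$, the potential increases along the ray $\im\xi=0$, opposite to the edge. At a leaf that is a zero of $V$, it decreases in the sector opposite to the edge.

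The next lemma plays the role that the Legendre relation has in \cite{M}.

\begin{Lem}\label{lem:periods}
Let $V^0\in\cR$. The map $(m_1,\dots,m_p):\cP\to\C^p$ is locally invertible at $V^0$. Near $V^0$, both $\cV$ and $\cR$ coincide with the set of $V\in\cM$ for which all $m_j(V)$ are real.
\end{Lem}

\begin{proof}
The derivative of $m_j$ in the direction $w\in\cP$ is $\frac1{4\pi i}\oint_{\gamma_j}w\,dz/\sqrt{AV^0}$. Suppose all these vanish. Summing them gives $\deg w<r$. Then $w\,dz/\sqrt{AV^0}$ is a holomorphic differential on the curve $\eta^2=AV^0$, of genus $r$, with vanishing $a$-periods. By the Riemann bilinear relations, $w=0$.

Let $V\in\cV$ be close to $V^0$. By continuity of $u_V$ and by (\ref{eq:local}), $u_V$ is harmonic near $\gamma_j$, and there $2\partial u_V$ is the branch of $\sqrt q$ used to define $m_j$. So $m_j(V)$ is the mass inside $\gamma_j$. The forest has only two vertices inside each $\gamma_j$, hence $V\in\cR$.

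Conversely, for $V$ close to $V^0$, the arc $\Gamma_j$ deforms to an arc that is straight in the coordinate $\xi$ and joins the displaced endpoints. If $m_j(V)$ is real, this arc is a trajectory. The branch $\sqrt q\sim1/z$ is holomorphic off the new arcs, so it is the Cauchy transform of its jump. The jump is a real measure, with constant sign on each arc, and the sign is positive by continuity. Hence $V\in\cR$.
\end{proof}

\begin{Lem}\label{lem:thin}
The set $\cV\setminus\cR$ is contained in a countable union of local complex hypersurfaces of $\cM$. If $V\in\cV$ and $AV$ has simple zeros, then $V$ lies in the closure of $\cR$.
\end{Lem}

\begin{proof}
The polynomials for which $AV$ has a multiple zero form a hypersurface. Off it, let $\Sigma$ be the compact curve $\eta^2=AV$. The differential $\sqrt q\,dz$ has poles only at the two points at infinity, with real residues. So the real parts of its periods define a class in $H^1(\Sigma,\mathbb R)$. This class is a real-analytic local coordinate on $\cM$. Indeed, the derivatives of $\sqrt q\,dz$ run through all holomorphic differentials, and these are determined by the real parts of their periods.

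Suppose $V\in\cV$ and its forest has $\tau$ vertices of degree three. Then it has $p+\tau$ edges, and $V\in\cR$ if and only if $\tau=0$. Each edge $E$ lifts to a cycle with period $2\pi i\,m_E$, where $m_E=\mu_V(E)$. Complete the forest to a planar spanning tree. The affine curve retracts onto the preimage of this tree, so the edge cycles are independent in its homology. In $H_1(\Sigma)$ their only relation is that their sum, a loop around infinity, vanishes.

Continue the periods $m_E$ to nearby polynomials. It follows that $(\im m_E)_E$ is a submersion onto the hyperplane $\sum_E\im m_E=0$. Its zero set is a real-analytic manifold of real dimension $2r-(p+\tau-1)=r-\tau$.

If $\tau>0$, this manifold is locally contained in the image of a holomorphic map from a domain in $\C^{r-\tau}$. Such an image is covered by countably many local hypersurfaces. There are only countably many choices of charts and cycles, and the first statement follows.

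For the second, let $E_1,E_2,E_3$ meet at a vertex $v$. Perturb $V$ so that $\im m_{E_2}=\e$, $\im m_{E_3}=-\e$, and all other $m_E$ stay real. All edges persist as straight arcs, and those other than $E_2,E_3$ remain trajectories. For one sign of $\e$, the angle at $v$ between $E_2$ and $E_3$, measured in the coordinate $\xi$, becomes smaller than $\pi$. They are then two sides of a thin flat triangle. Its third side is a trajectory, since $m_{E_2}+m_{E_3}$ is real.

Move the cut $E_2\cup E_3$ onto this third side. As in Lemma \ref{lem:periods}, the jump of $\sqrt q$ is a positive measure. The perturbed polynomial is therefore critical, with $\tau-1$ vertices of degree three. Induction on $\tau$ completes the proof.
\end{proof}

\subsection{Heine's Map}

For $V\in\cM$ put $T=\lambda_n^{-1}(A\partial^2+B\partial)-V$. Then
\begin{equation}\label{eq:triangular}
Tz^l=(\lambda_l/\lambda_n-1)z^{l+r}+\text{lower terms},\qquad
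|\lambda_l/\lambda_n-1|\geq\frac{n-l}{2n}\quad(0\leq l\leq n).
\end{equation}
Hence there is a unique monic polynomial $S=S_{n,V}$ of degree $n$ with $\deg TS<r$. Put $F_n(V)=TS$, viewed as a vector in $\C^r$. The Van Vleck polynomials are the zeros of $F_n:\cM\to\C^r$, and their multiplicities are by definition those of these zeros.

\begin{Lem}\label{lem:heine}
$F_n$ is a proper polynomial map of degree $d_n$. On every bounded subset of $\cM$ we have $|F_n|\leq e^{Cn}$, with $C$ independent of $n$.
\end{Lem}

\begin{proof}
Give weight $i$ to the coefficient of $z^{r-i}$ in $V$. The components of $F_n$ have weighted degrees at most $n+1,\dots,n+r$. Their parts of these degrees form the analogous map for $A=z^{p+1}$ and $B=(2s+1)z^p$. In that case, comparing orders at $z=0$ in (\ref{eq:lame}) shows that the only zero is $V=z^r$. The weighted B\'ezout theorem gives properness and the degree $(n+1)\cdots(n+r)/r!=d_n$.

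For bounded $V$, the matrix of $T$ in the monomial basis has bounded entries and bounded bandwidth. By (\ref{eq:triangular}), the coefficients of $S$ are at most $\prod_{j=1}^n(C'n/j)\leq(C'e)^n$.
\end{proof}

The passage to the limit in the Riccati equation used next goes back to \cite{BR}; see also \cite{MR1}. What matters here is that it tolerates an exponentially small remainder, with a fixed exponent. Let $\|S\|=\max_{|z|\leq1}|S(z)|$. For monic $S$ we have $\|S\|\geq1$.

\begin{Lem}\label{lem:limit}
There is $C_0>0$ with the following property. Put $\e_n=e^{-C_0n}$. The sets $\{|F_n|\leq\e_n\}$ are uniformly bounded. Suppose that, along a subsequence, $|F_n(V_n)|\leq\e_n$ and $V_n\to V$. Then $V\in\cV$. Along a further subsequence, with $S=S_{n,V_n}$, the functions
\[
u_n=\frac1n\log\frac{|S|}{\|S\|}
\]
converge in $L^1_{\rm loc}$ to a function $u=u_V+\mathrm{const}$ with $u\geq2-C_0$.
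\end{Lem}

\begin{proof}
Let $f=S'/(nS)=n^{-1}\sum(z-z_l)^{-1}$, where the $z_l$ are the zeros of $S$. On any fixed disc,
\begin{equation}\label{eq:logder}
\int|f|\leq C,\qquad \int|f'/n|^{3/4}\leq n^{-3/2}\sum_l\int|z-z_l|^{-3/2}\leq Cn^{-1/2}.
\end{equation}
Dividing $TS=F_n(V)$ by $S$ gives
\begin{equation}\label{eq:riccati}
\frac{n^2}{\lambda_n}\Big(Af^2+\frac{Af'+Bf}{n}\Big)-V=\frac{F_n(V)}{S}.
\end{equation}

Suppose first that $|F_n(V)|\leq1$. The set $\{|S|<1\}$ has area at most $\pi$, by P\'olya's theorem. By (\ref{eq:logder}) and (\ref{eq:riccati}), $|V|\leq C$ on a subset of $\{|z|\leq2\}$ of area at least $\pi$. As $\deg V=r$ is fixed, the coefficients of $V$ are bounded by a constant that does not involve $C_0$.

The functions $u_n$ are subharmonic, are at most $\log^+|z|$, and have maximum $0$ on the closed unit disc. By \cite[Theorems 4.1.8 and 4.1.9]{Ho}, a subsequence converges to a subharmonic function $u$ with $\max_{|z|\leq1}u\geq0$. The convergence of the functions and of their gradients holds in $L^1_{\rm loc}$ and almost everywhere.

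Since $f=2\partial u_n$, formulas (\ref{eq:logder}) and (\ref{eq:riccati}) give $(2\partial u)^2=q$ almost everywhere on $\{u>-C_0\}$. Thus $w=\max(u,-C_0)$ satisfies $|\nabla w|\leq|q|^{1/2}$ almost everywhere. The right side is bounded in $L^3$ on a fixed disc containing the $a_k$ in its interior, and is $O(1/|z|)$ outside it. So the oscillation of $w$ on this disc, and on every larger circle $|z|=R$, is at most a constant $C_1$ independent of $C_0$.

The maximum of $w$ on each circle $|z|=R\geq1$ is nonnegative, hence $w\geq-C_1$ everywhere. Choose $C_0=C_1+2$. Then $u=w$, the equation $(2\partial u)^2=q$ holds almost everywhere, and Lemma \ref{lem:structure} applies.
\end{proof}

\subsection{Monodromy of the Lam\'e Equation}

Fix $V^0\in\cR$ and write $u=u_{V^0}$. We free the leading coefficient of $V$ and study
\begin{equation}\label{eq:free}
Ay''+By'=n^2Vy,\qquad V\in\cP\text{ near }V^0 .
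\end{equation}
Our aim is to express the existence of a polynomial solution by $p$ conditions, one for each arc.

Let $c_1<\dots<c_l$ be the values of $u$ on the arcs, and put $c_{l+1}=\infty$. Off the arcs $u$ is harmonic without critical points. So each component of $\{c_i<u<c_{i+1}\}$ is a cylinder in the flat coordinate $\xi$. By the maximum principle, every component of a set $\{u<c\}$ is simply connected.

A component $K$ of $\{u\leq c_i\}$ is a union of arcs at level $c_i$ and of closures of components of $\{u<c_i\}$. By the picture at the leaves, these closures are disjoint and have no $a_k$ on their boundaries. They meet the arcs at level $c_i$ exactly at those endpoints that are zeros of $V^0$.

\begin{Lem}\label{lem:path}
For each zero $v$ of $V^0$ there is a path from some $a_k$ to $v$ that avoids the arcs except at its ends, and along which $u$ has positive derivative. It starts and ends with segments of the rays opposite to the arcs at $a_k$ and at $v$.
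\end{Lem}

\begin{proof}
We show by induction on $i$ that every point of each cylinder is reached by such an ascending path from some $a_k$. Within a cylinder, a point is reached from any lower point along a helix. So it suffices to enter the cylinder from its lower boundary, which surrounds a set $K$ as above.

If $K$ has no interior, it is an arc joining two of the $a_k$, and we start at one of them. Otherwise we cross $\partial K$ at a point off the arcs, coming from a lower cylinder. Finally, the ray opposite to the arc at $v$ descends into a cylinder.
\end{proof}

Fix these paths. For $V$ near $V^0$, adjust them so that they start and end with the corresponding rays $\im\xi=0$ of $V$. The function $\re\xi$ is still increasing along them.

The solutions of (\ref{eq:free}) that are holomorphic at $a_k$ form a line (Lemma \ref{lem:scaling} below). It is spanned by a Frobenius series $y_{a_k}$ that depends holomorphically on $V$. For a zero $v$ of $V$, let $y_v$ be the continuation of the appropriate $y_{a_k}$ along the chosen path. Thus every endpoint $e$ carries a solution $y_e$, which we continue along its arc.

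\begin{Lem}\label{lem:criterion}
Equation (\ref{eq:free}) has a nonzero polynomial solution if and only if, on each arc, the solutions $y_e$ and $y_{e'}$ attached to its endpoints are proportional.
\end{Lem}

\begin{proof}
A polynomial solution is proportional to every $y_e$. For the converse, we show that each component $\Omega$ of $\{u<c_{i+1}\}$ carries a nonzero holomorphic solution, assuming this for $\{u<c_i\}$. The set $\{u<c_1\}$ is empty.

Let $K=\Omega\cap\{u\leq c_i\}$. Near each closure that is part of $K$, the induction hypothesis provides a line of holomorphic solutions. Near each arc of $K$ at level $c_i$, the proportionality assumption provides one. At a contact point $v$ the two lines agree, because both contain $y_v$: the path that defines $y_v$ runs inside the adjacent component of $\{u<c_i\}$.

We obtain a local system of rank one, consisting of holomorphic solutions, near $K$. It extends across the cylinder $\Omega\setminus K$, which contains no singular point. It is trivial because $\Omega$ is simply connected.

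For $i=l$ this gives an entire solution. It is a polynomial, since infinity is a regular singular point.
\end{proof}

\subsection{WKB Theory}

Put $g=\prod(z-a_k)^{-\rho_k/2}$, $W=q^{1/4}y/g$ and $t=n\xi$. Equation (\ref{eq:free}) becomes
\[
W_{tt}=(1+n^{-2}\phi)W,\qquad
\phi=\frac{2(B/A)'+(B/A)^2}{4q}+\frac{q''}{4q^2}-\frac{5q'^2}{16q^3}.
\]
The function $\phi$ is bounded on compact sets that avoid the endpoints. At an endpoint it is $O(|\xi|^{-2})$, where $\xi$ is measured from that endpoint. Both bounds are uniform in $V$.

A solution is determined up to a factor by
\[
\omega=\frac{W-W_t}{W+W_t},\qquad\text{which satisfies}\qquad
(e^{2t}\omega)_t=-\frac{\phi}{2n^2}\,e^{2t}(1+\omega)^2 .
\]
Changing the sign of $\sqrt q$ replaces $\omega$ by $1/\omega$.

Fix $M$ and consider a path starting at $t_0$ along which $\re t$ never drops by more than $M$. Suppose that $|\omega(t_0)|\leq M$ and that $\delta=n^{-2}\int|\phi|\,|dt|$ is small. Integrating the equation for $\omega$, with a continuity argument to keep $\omega$ bounded, gives
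\begin{equation}\label{eq:transport}
\omega(t)=e^{-2(t-t_0)}\omega(t_0)+O_M(\delta).
\end{equation}
Our paths approach endpoints along straight rays in the $\xi$-plane. If we cut them off at distance $R$ from the endpoints in the variable $t$, then $\delta=O(1/R)+O(1/n)$.

\subsubsection{Scaling Law}

Near $a_k$ put $\zeta=n^2(z-a_k)V(a_k)/A'(a_k)$. Near a zero $v$ of $V$ put $\zeta=(n^2q'(v))^{1/3}(z-v)$, choosing the cube root so that the arc leaves close to the negative $\zeta$-axis. As $n\to\infty$, equation (\ref{eq:free}) converges respectively to
\begin{equation}\label{eq:models}
\zeta y''+\rho_ky'=y\qquad\text{and}\qquad y''=\zeta y .
\end{equation}
The convergence is locally uniform in $\zeta$ and uniform in $V$. The variable $t$, measured from the endpoint, tends to $\pm2\zeta^{1/2}$ and $\pm\frac23\zeta^{3/2}$ respectively.

\begin{Lem}\label{lem:scaling}
For large $n$, the solutions holomorphic at $a_k$ form a line. After normalization, and uniformly in $V$,
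\[
y_{a_k}\to\zeta^{(1-\rho_k)/2}I_{\rho_k-1}(2\sqrt\zeta),\qquad y_v\to\mathrm{Ai}(\zeta).
\]
\end{Lem}

\begin{proof}
The exponents at $a_k$ are $0$ and $1-\rho_k$, so there is at least one holomorphic solution. Normalize any sequence of such solutions to have maximum modulus one on $|\zeta|\leq1$. By the equation they are bounded on compact sets. So every limit point is a nonzero entire solution of the first equation in (\ref{eq:models}).

The recurrence $(j+1)(j+\rho_k)b_{j+1}=b_j$ for its Taylor coefficients has a one-dimensional solution space, for every $\rho_k\in\C$. This space is spanned by the stated Bessel function. If all solutions were holomorphic for arbitrarily large $n$, we could choose them to vanish at a point where this function does not, which is absurd.

Now follow the path of Lemma \ref{lem:path}, with the branch for which $\re t$ increases. By the asymptotics of $I_{\rho_k-1}$, at distance $R$ from $a_k$ we have $\omega=O(1/R)+o(1)$ as $n\to\infty$. By (\ref{eq:transport}) the same holds at distance $R$ from $v$.

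Normalize $y_v$ by its Cauchy data at $\zeta=0$. Any limit point is then a nonzero solution of the Airy equation for which $\omega\to0$ as $\zeta\to+\infty$, with $\re t$ increasing towards the origin. Only multiples of $\mathrm{Ai}$ have this property.
\end{proof}

Let $e,e'$ be the endpoints of the $j$-th arc. Put $x_e=\int_e^z\sqrt{-q}\,dz$, with the branch that is positive on $\Gamma_j$ when $V=V^0$. Then $x_e+x_{e'}=\pi m_j$.

Follow the curve from $e$ on which $x_e$ runs through the segment from $0$ to $\pi m_j/2$. Let $\omega_e$ be the value of $\omega$ for $y_e$ at its end, computed with $t=inx_e$. The corresponding curve from $e'$ ends at the same point, with the opposite branch of $\sqrt q$. Define
\[
U_j(V)=\frac1{\omega_e\,\omega_{e'}},\qquad \tilde U_j(V)=e^{2\pi i(nm_j(V)-s_j)} .
\]

\begin{Lem}\label{lem:approx}
Fix $M$, and consider those $V\in\cP$ in a small fixed neighbourhood of $V^0$ for which $|\im nm_j(V)|<M$ for all $j$. For large $n$ the functions $U_j$ are holomorphic on this set, and $U_j-\tilde U_j\to0$ uniformly. Equation (\ref{eq:free}) has a nonzero polynomial solution if and only if $U_1=\dots=U_p=1$.
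\end{Lem}

\begin{proof}
Put $\theta_e=\pi(2\rho_e-1)/4$. On the negative $\zeta$-axis, the classical asymptotics of $J_{\rho_k-1}$ and $\mathrm{Ai}$ apply to the limits in Lemma \ref{lem:scaling}. They show that $W$ is proportional to $\cos(|t|-\theta_e)+O(1/|t|)$, and that this formula may be differentiated. Since $\arg m_j=O(1/n)$, at $|t|=R$ on our curve we get
\[
\omega=e^{-2t+2i\theta_e}+O(1/R)+o(1).
\]
Along the curve $|\re t|\leq\pi M/2$, so (\ref{eq:transport}) carries this estimate to its end. Letting $n\to\infty$ and then $R\to\infty$ gives
\[
\omega_e=e^{-i\pi nm_j+2i\theta_e}+o(1).
\]
In particular $\omega_e\neq0,\infty$, so $U_j$ is holomorphic. The estimate for $U_j$ follows from $\theta_e+\theta_{e'}=\pi s_j$. Finally, $U_j=1$ says that $y_e$ and $y_{e'}$ are proportional, so Lemma \ref{lem:criterion} gives the last claim.
\end{proof}

\section{Proof of the main theorem}

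We first show that the B-S system is necessary, even for approximate solutions.

\begin{Lem}\label{lem:necessary}
Every $V^0\in\cR$ has a neighbourhood $\cN_1\subset\cM$ and a constant $C$ with the following property for large $n$. If $V\in\cN_1$ and $|F_n(V)|\leq\e_n$, then $S_{n,V}$ has no zeros on the curves $\gamma_j$. Moreover, if $n_j$ is the number of its zeros inside $\gamma_j$, then $V$ lies within $Cn^{-2}$ of the solution of (\ref{sys:bs}) with quantum numbers $n_j$.
\end{Lem}

\begin{proof}
It suffices to prove this for all large terms of any sequence $V=V_n\to V^0$, with $C$ independent of the sequence. Write $S=S_{n,V}$ and pass to a subsequence as in Lemma \ref{lem:limit}.

Take a small disc $D$ centred on $\gamma_j$, with the branch of $\xi$ for which $u-\re\xi$ is constant in the limit. By \cite[Chapter 6, Theorem 11.1]{O}, equation (\ref{eq:lame}) has solutions
\[
y_\pm=g\,q^{-1/4}e^{\pm\sqrt{\lambda_n}\,\xi}\,(1+O(1/n))
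\]
on $D$, uniformly in $V$. The polynomial $S$ solves (\ref{eq:lame}) up to the remainder $\lambda_nF_n(V)$. If $D$ is small enough, Gronwall's inequality gives
\[
S=c_+y_++c_-y_-+O(e^{(1-C_0)n})\quad\text{on }D .
\]
The error is exponentially smaller than $\|S\|e^{nu}$, because $u\geq2-C_0$.

Along a subsequence, $n^{-1}\log(|c_\pm|/\|S\|)\to b_\pm\in[-\infty,\infty)$. Then $u=\max(b_++\re\xi,\;b_--\re\xi)$ on $D$. Since $u-\re\xi$ is constant, the second entry is strictly smaller throughout the open disc. So on a smaller disc, $S/(c_+y_+)-1$ is exponentially small.

By Cauchy's estimates and compactness of $\gamma_j$,
\[
\frac{S'}{S}=\sqrt{\lambda_n}\sqrt q-\frac{B}{2A}-\frac{q'}{4q}+O(1/n)\quad\text{on }\gamma_j .
\]
Integration gives $n_j=\sqrt{\lambda_n}\,m_j(V)-s_j+O(1/n)$. Now $\sqrt{\lambda_n}=n+s+O(1/n)$. Summing over $j$ shows that $\sum n_j=n$, and Lemma \ref{lem:periods} gives the claim.
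\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\cN$ to be a small ball around $V^0$ with closure in $\cN_1$. The first statement is contained in Lemma \ref{lem:necessary}.

Let $V^*\in\cN$ solve (\ref{sys:bs}). By Lemma \ref{lem:periods}, we may use $M_j=nm_j$ as coordinates on $\cP$. Consider the polydisc
\[
D=\{|M_j-n_j-s_j|<\tfrac14,\ j=1,\dots,p\}.
\]
The map $(\tilde U_j-1)_j$ has exactly one zero in $D$, a simple one at the centre. Its norm on $\partial D$ is bounded below by an absolute constant. By Lemma \ref{lem:approx} and Theorem \ref{thm:rouche}, the map $(U_j-1)_j$ also has exactly one zero $\hat V$ in $D$, and this zero is simple. At $\hat V$ we have $M_j=n_j+s_j+o(1)$.

For $\hat V$, equation (\ref{eq:free}) has a polynomial solution, of some degree $d$. Comparing leading coefficients gives
\[
(d+s)^2-s^2=\Big(\sum M_j\Big)^2=(n+s+o(1))^2 ,
\]
so $d=n$. Hence $V=n^2\hat V/\lambda_n$ is a Van Vleck polynomial of level $n$, and $\sqrt{\lambda_n}\,m_j(V)=n_j+s_j+o(1)$. By Lemma \ref{lem:necessary}, its Stieltjes polynomial $S$ has $n_j$ zeros inside $\gamma_j$, and $|V-V^*|\leq Cn^{-2}$.

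Conversely, any Van Vleck polynomial within $O(n^{-2})$ of $V^*$, multiplied by $\lambda_n/n^2$, is a zero of $(U_j-1)_j$ in $D$. This proves uniqueness.

It remains to check the multiplicity. Suppose that $dF_n(V)w=0$ with $w\neq0$. Then there is a polynomial $\dot S$ such that $S+\e\dot S$ solves (\ref{eq:lame}) for $V+\e w$, modulo $\e^2$. Normalize $y_{a_k}$ so that it equals $S$ at $\e=0$. Then $\partial_\e y_{a_k}-\dot S$ is a solution holomorphic at $a_k$, hence a multiple of $S$.

Thus every $y_e$ is proportional to $S+\e\dot S$ modulo $\e^2$, and $U_j=1+O(\e^2)$ for all $j$. This contradicts the simplicity of the zero $\hat V$.
\end{proof}

Theorem \ref{thm:local} says nothing about the polynomials near $\cV\setminus\cR$. To count these, we replace the fibre $F_n^{-1}(0)$ by an average of nearby fibres, and use the following form of the Chern--Levine--Nirenberg inequality. We write $dd^c=\frac i\pi\partial\bar\partial$.

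\begin{Thm}[{\cite[Chapter III, \S3]{D}}]\label{thm:cln}
Let $K$ be a compact subset of an open ball $D\subset\C^r$. If $\psi$ and $v$ are plurisubharmonic on $D$, with $\psi$ integrable and $v$ bounded, then
\[
\int_K|\psi|\,(dd^cv)^r\leq C_{K,D}\,\|\psi\|_{L^1(D)}\,\|v\|_{L^\infty(D)}^r .
\]
\end{Thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $c\in\C^r$, let $\nu_{n,c}$ give mass $1/d_n$ to each solution of $F_n=c$, counted with multiplicity. Let $\tilde\nu_n$ be the average of $\nu_{n,c}$ over the sphere $|c|=\e_n$. By Lemmas \ref{lem:heine} and \ref{lem:limit}, $\nu_n$ and $\tilde\nu_n$ are probability measures with uniformly bounded supports. All their weak limit points are carried by $\cV$.

\emph{Step 1: both sequences converge to $\nu$ near regular points.} Let $V^0\in\cR$ and let $\cN$ be as above. Distinct solutions of the B-S system are at distance at least a constant times $1/n$. So the balls of radius $2Cn^{-2}$ around them are disjoint. By Lemma \ref{lem:necessary}, these balls cover $\{|F_n|\leq\e_n\}\cap\cN$. For the balls that lie in $\cN$, the same lemma gives $|F_n|>\e_n$ on their boundaries.

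By Theorem \ref{thm:local}, each of the latter balls contains exactly one zero of $F_n$, a simple one. By Theorem \ref{thm:rouche}, it contains exactly one solution of $F_n=c$ whenever $|c|=\e_n$. So both $\nu_n$ and $\tilde\nu_n$ give it mass $1/d_n$.

The centres of the balls have coordinates $m_j=n_j/n+O(1/n)$, where $n_1,\dots,n_r$ are independent integers. Since $n^r/d_n\to r!$, a Riemann sum shows that $\nu_n$ and $\tilde\nu_n$ converge to $\nu$ against continuous functions with compact support in $\cN$.

\emph{Step 2: limits of $\tilde\nu_n$ give no mass to hypersurfaces.} The normalized surface measure of the sphere $|c|=\e_n$ is $(dd^c\max(\log|c|,\log\e_n))^r$. Pulling it back by the proper map $F_n$ gives
\[
\tilde\nu_n=\frac{n^r}{d_n}\,(dd^cv_n)^r,\qquad v_n=\max\Big(\frac1n\log|F_n|,\,-C_0\Big).
\]
By Lemma \ref{lem:heine}, the plurisubharmonic functions $v_n$ are uniformly bounded on bounded sets.

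Let $h\not\equiv0$ be holomorphic near a closed ball, with $|h|<1$. By Theorem \ref{thm:cln}, the integrals of $-\log|h|$ against $\tilde\nu_n$ over any smaller open ball are bounded. This function is nonnegative and lower semicontinuous, so it is integrable there against every weak limit point $\tilde\nu$. Hence $\tilde\nu$ gives no mass to local hypersurfaces. By Lemma \ref{lem:thin}, $\tilde\nu(\cV\setminus\cR)=0$.

\emph{Step 3: conclusion.} By Steps 1 and 2, $\nu(\cR)=\tilde\nu(\cR)=\tilde\nu(\cV)=1$. Every weak limit point of $\nu_n$ is a probability measure, and by Step 1 it agrees with $\nu$ on $\cR$. It is therefore equal to $\nu$.
\end{proof}

\begin{proof}[Proof of the Corollary]
For (a), choose a compact subset of $\cR$ of $\nu$-measure greater than $1-\e$. Cover it by finitely many open sets, each relatively compact in a neighbourhood given by Theorem \ref{thm:local}, and apply Theorems \ref{thm:main} and \ref{thm:local}.

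For (b), Theorem \ref{thm:local} shows that every point of $\cR$ is a limit of Van Vleck polynomials $V_n$ of level $n\to\infty$. By Lemma \ref{lem:thin} and a diagonal argument, the same is true of $V$. Taking Laplacians in Lemma \ref{lem:limit}, we find that the normalized zero counting measures of $S_{n,V_n}$ converge to $\mu_V$.
\end{proof}

\end{document}
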